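\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\msf}{MSF}

\title{Parallel Batch-Dynamic Minimum Spanning Forest\\
without Quantile Summaries or Compressed Local Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tseng, Dhulipala, and Shun showed that a minimum spanning forest (MSF) can be
maintained under batches of $k$ edge updates in $O(k\log^6 n)$ expected
amortized work and polylogarithmic span. Their proof uses mergeable
relative-error quantile summaries, a doubling search nested inside rounds of
merging, and compressed local graphs. We give a short proof that needs none of
these. The search for replacement edges becomes one loop per level, governed by
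one invariant, on Euler tour trees that store only a size and a minimum. The
simpler algorithm is also cheaper. With the same span bounds, it takes
$O(k\log^3 n)$ expected amortized work for insertions and $O(k\log^4 n)$ for
deletions, and it uses $O(m+n\log^2 n)$ space.
\end{abstract}

\section{Introduction}

The single-linkage clustering of a weighted graph is determined by a minimum
spanning forest (MSF)~\cite{GR}, so a clustering of changing data can be kept
current by maintaining an MSF. Holm, de Lichtenberg, and Thorup (HDT) do this
sequentially in $O(\log^4 n)$ amortized work per edge update~\cite{HDT}. A
\emph{batch-dynamic} algorithm receives many updates at once and must process
them in parallel.

The main theorem of Tseng, Dhulipala, and Shun~\cite[Section~5]{TDS} gives the
first batch-dynamic MSF algorithm that supports deletions with polylogarithmic
work per update and polylogarithmic span. Table~\ref{tab} lists its bounds.
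Their proof starts from the batch connectivity algorithm of Acar et
al.~\cite{AABD} and the HDT cycle invariant. To find light edges in low span,
it develops parallel relative-error quantile summaries, stores one at every
node of an Euler tour tree, and controls the error that builds up as they are
merged. To support insertions, it runs the resulting decremental algorithm on
compressed graphs and translates each deletion into a deletion of a compressed
edge.

Two questions arise. How much of this machinery does the theorem need? And, as
Tseng et al.\ ask, can the work be lowered to that of the HDT algorithm? We
answer both with one algorithm.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
 & Tseng et al.~\cite{TDS} & Theorem~\ref{thm:main}\\
\midrule
Insertion work & $O(k\log^5 n)$ & $O(k\log^3 n)$\\
Deletion work & $O(k\log^6 n)$ & $O(k\log^4 n)$\\
Insertion span & $O(\log^2 n)$ & $O(\log^2 n)$\\
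Deletion span & $O(\log^3 n\log 2k)$ & $O(\log^3 n\log 2k)$\\
Space & $O(m+\min\{m,n\log n\}\log^3 n)$ & $O(m+n\log^2 n)$\\
\bottomrule
\end{tabular}
\caption{Bounds for a batch of $k$ edges. Work is expected and amortized. Span
and space hold with high probability. Both columns assume $m=\Omega(n)$.}
\label{tab}
\end{table}

We keep the outline of HDT and simplify it in three ways.
\begin{itemize}
\item \emph{One search budget replaces the doubling searches.} The budget is
shared by all components and carried from level to level. A batch then makes
only $O(\log n\log 2k)$ searches in sequence, rather than
$O(\log^2 n\log 2k)$. Each search can therefore afford a plain top-down descent
guided by subtree minima, and quantile summaries are not needed
(Lemmas~\ref{lem:fetch} and~\ref{lem:rounds}).

\item \emph{Edges move down in weight order, whether or not they are tree
edges.} No step moves a whole tree to a lower level. Correctness follows from
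one invariant about single-linkage clusters (Lemma~\ref{lem:correct}).

\item \emph{The edges of the initial forest never change level.} Once that
forest is stored, the cost of a decremental structure depends on its non-tree
edges and deletions, and not on the size of the forest. The fully dynamic
algorithm can thus work with ordinary subgraphs, with no compression and no
translation of edges (Section~\ref{sec:full}).
\end{itemize}

Apart from standard parallel primitives, we cite only two results, both about
forests: batch Euler tour trees (Fact~\ref{fact:ett}) and batch insertion into
an MSF (Fact~\ref{fact:rc}). Tseng et al.\ use both tools as well. We assume no
result on dynamic graph connectivity or decremental MSF. The conditional lower
bounds for other linkage functions in~\cite{TDS} are a separate result, which
we do not revisit.

\section{Related work}

\paragraph{Sequential dynamic MSF.}
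Edge levels, and the idea of paying for an examined edge by moving it to
another level, are due to HDT~\cite{HDT}. Our invariant is a variant of their
size and cycle invariants. The reduction in Section~\ref{sec:full} is that of
Henzinger and King~\cite{HK97} and HDT with the compression removed; it follows
the logarithmic method of Bentley and Saxe~\cite{BS}. Holm, Rotenberg, and
Wulff-Nilsen improve the amortized bound to
$O(\log^4 n/\log\log n)$~\cite{HRW}. Meierhans, Probst Gutenberg, and Yeh
obtain polylogarithmic worst-case update time using expander
decompositions~\cite{MPY}.

\paragraph{Parallel batch-dynamic algorithms.}
Acar et al.~\cite{AABD} parallelize HDT connectivity by letting all small
components search at once, in the manner of Bor\r{u}vka's algorithm. Their
faster variant interleaves the merging with the doubling inside a level, and is
the closest precedent for our budget. Anderson, Blelloch, and
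Tangwongsan~\cite{ABT} solve batch-incremental MSF. To our knowledge,
\cite{TDS} contains the only earlier proof of the fully dynamic theorem. We
follow it in reinserting local replacement edges as a batch, and in updating
old copies of a forest from stored differences.

\paragraph{Selection in trees.}
Exploring a heap-ordered tree from its smallest frontier nodes is a classical
idea~\cite{Fred,KZ}. Lemma~\ref{lem:fetch} is an elementary instance, for which
we claim no novelty.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are simple and undirected, on a fixed set of $n\ge2$ vertices, and we
identify a graph with its edge set. The dynamic graph starts empty, and $m$ is
the largest number of edges it ever has. As in~\cite{TDS}, we assume
$m=\Omega(n)$. Ties between weights are broken by endpoints. Then $\msf(G)$ is
unique, and an edge belongs to it if and only if no path of lighter edges joins
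its endpoints. An edge \emph{touches} a tree if it has an endpoint in the tree,
and \emph{leaves} the tree if it has exactly one. Logarithms are base two.

\paragraph{Parallel model.}
We use the model of~\cite{TDS}: work and span, with arbitrary forking and
concurrent reads and writes. A bound holds \emph{with high probability}
(w.h.p.) if, for each constant $c$, it holds with probability $1-n^{-c}$ for a
suitable hidden constant. Updates are independent of the random bits. Our
algorithm uses randomness only inside the cited data structures, where it
affects cost but not answers.

\paragraph{Parallel primitives.}
Sets and dictionaries of size $\operatorname{poly}(n)$ are kept in balanced
search trees. These use linear space and handle $k$ insertions, deletions, or
lookups in $O(k\log n)$ work and $O(\log^2 n)$ span~\cite{BFS}. In
$O(\log 2k)$ span, an array of length $k$ can be sorted in $O(k\log 2k)$ work
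and filtered in $O(k)$ work~\cite{JaJa}, and its element of a given rank can be
selected in $O(k)$ work~\cite{CHR}.

\section{Parallel decremental MSF}\label{sec:dec}

In this section we maintain the MSF of a graph $H$ under batches of deletions.

\subsection{Background}

\paragraph{Euler tour trees.}
An Euler tour tree (ETT) represents each tree of a forest by a
sequence~\cite{HK99,TDB}. We use the batch-parallel version built on treaps,
because a treap node has at most two children.

\begin{fact}[De Man and Dhulipala~\cite{DD}]\label{fact:ett}
A forest of size $\operatorname{poly}(n)$ can be stored in linear space, with
one treap of height $O(\log n)$ w.h.p.\ for each tree. Vertices may carry
values, which are held at treap nodes. Each node stores the aggregate of the
values in its subtree under a constant-time associative and commutative
operation. A batch of $k$ links, $k$ cuts, or $k$ queries for the treap root of
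a vertex takes $O(k\log n)$ expected work and $O(\log^2 n)$ span w.h.p.
\end{fact}

\subsection{Finding light replacement edges}

To \emph{register} a weighted edge $f=\{u,v\}$ in an ETT, we link a new leaf to
$u$ with key $(w(f),u)$ and a new leaf to $v$ with key $(w(f),v)$. The edge $f$
itself may or may not be in the forest. To unregister $f$, we cut and discard
the two leaves. These auxiliary leaves are ignored when we speak of the forest
or of the size of a tree.

Each treap node stores the number of real vertices and the smallest key in its
subtree. The root thus tells us the size of a tree and whether any registered
edge touches it.

\begin{lemma}\label{lem:fetch}
Given the treap root of a tree $P$, we can list in order the $b$ lightest
registered edges touching $P$, or all of them if there are fewer, in
$O(b\log n)$ expected work and $O(\log^2 n)$ span w.h.p.
\end{lemma}

\begin{proof}
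An edge has at most two keys in $P$, so it suffices to find and sort the $2b$
smallest keys. We maintain a family of disjoint \emph{blocks}, each a single
key or a treap subtree, starting with the whole treap. In one step, we split
every subtree block into the key at its root and its two child subtrees. We
drop the blocks with no key, and of the rest we keep the $2b$ with the smallest
minima.

A key is discarded only if $2b$ smaller keys are kept, so the $2b$ smallest
keys survive. If the treap has height $h$, then after $h+1$ steps every block
is a single key. Each step selects and filters among at most $6b$ blocks, in
$O(b)$ work and $O(\log n)$ span.
\end{proof}

\subsection{Parallel batch-decremental MSF}

Initially $H=T\cup A$, where $T=\msf(H)$ and $A$ is the set of non-tree edges.
Throughout this section we regard every edge of $T$ as lighter than every edge
of $A$. This never changes the MSF. Indeed, an edge of $T$ stays in the MSF
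until it is deleted, and making MSF edges lighter leaves each non-tree edge the
heaviest on its fundamental cycle.

\paragraph{Levels.}
Let $L=\lceil\log n\rceil$. Each edge $f$ has a level $\ell(f)$. Edges of $T$
have level $0$. Edges of $A$ start at level $L$ and only move down. The
\emph{cluster} $C(f)$ is the connected component containing $f$ in the subgraph
of $H$ formed by the edges no heavier than $f$. We maintain the following
invariant for every surviving $f\in A$:
\begin{equation}\tag{$*$}\label{inv}
\text{$C(f)$ has at most $2^{\ell(f)}$ vertices and no edge of level above
$\ell(f)$.}
\end{equation}
It holds initially, and deletions preserve it because they only shrink
clusters.

We keep a forest $M$, which equals $\msf(H)$ between batches. Let $M_i$ consist
of the edges of $M$ of level at most $i$. For $1\le i\le L$, the $i$-th ETT
stores $M_i$, and all edges of level exactly $i$ are registered in it. We also
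keep the set $H\setminus M$ and a dictionary with the levels and auxiliary
leaves of the surviving edges of $A$. Given $L$ ETTs that each store $T$, the
operation $\textsc{Load}(A)$ builds this set and dictionary and registers $A$
in the $L$-th ETT.

\paragraph{Deletions.}
Algorithm~\ref{alg:dec} removes a batch $D$ of $k$ edges and repairs $M$ in
\emph{stages} $i=1,\dots,L$. In stage $i$, a tree of $M_i$ is \emph{small} if
it has at most $2^{i-1}$ vertices. It is \emph{active} if it is small, contains
an endpoint of an edge of $D$, and is touched by a level-$i$ edge. We find the
active trees by querying the roots of the at most $2k$ endpoints and removing
duplicates. An iteration of the while loop is a \emph{round}, and $B$ is the
\emph{budget}.

\begin{algorithm}[h]
\caption{Deleting a batch from a decremental structure.}\label{alg:dec}
\begin{algorithmic}[1]
\Procedure{LocalDelete}{$D$}
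\State remove $D$ from $H$ and $M$, and set $B\gets1$
\For{$i=1,\dots,L$}
  \While{the number $a$ of active trees of $M_i$ is positive}
    \For{each active tree $P$ \textbf{in parallel}}
      \State list the $b=\lceil B/a\rceil$ lightest level-$i$ edges touching $P$
      \State \emph{choose} the first listed edge that leaves $P$, if there is one
      \State \emph{mark} the listed edges before it, or all of them if none was chosen
    \EndFor
    \State demote the marked edges to level $i-1$, and add the chosen edges to $M$
    \State $B\gets\lceil B/2\rceil+3d$, where $d$ is the number of edges just demoted
  \EndWhile
\EndFor
\State \Return all edges that were added to $M$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The ETTs are updated in batches. A demoted edge has its registration moved from
ETT $i$ to ETT $i-1$, and is linked there if it belongs to $M$. Nothing is
demoted in stage $1$, where a small tree is a single vertex. The chosen edges,
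with duplicates removed, are linked in ETTs $i,\dots,L$. The next lemma shows
in particular that $M$ remains a forest, so all these links are legal.

\begin{lemma}\label{lem:correct}
The following hold at the start of stage $i$ and after each of its rounds.
\begin{enumerate}
\item[(a)] Every small tree of $M_i$ that is left by a level-$i$ edge is active.
\item[(b)] No edge of level below $i$ leaves a tree of $M_i$.
\item[(c)] Invariant~\eqref{inv} holds, and $M\subseteq\msf(H)$.
\end{enumerate}
When the last stage ends, $M=\msf(H)$.
\end{lemma}

\begin{proof}
For (a), let a level-$i$ edge $f$ leave a tree $P$ of $M_i$. So far this batch
has demoted edges only to levels below $i$, so $f$ had level $i$ before the
batch. At that time its endpoints were joined in $M$ by a path of edges no
heavier than $f$. This path lay in $C(f)$, and hence in $M_i$ by~\eqref{inv}.
Since then $M_i$ has lost only edges of $D$. Some edge of the path leaves $P$,
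so that edge is in $D$. Thus $P$ is active if it is small.

We prove (b) and (c) by induction. They hold at the start of stage $1$, because
deletions preserve~\eqref{inv}, surviving MSF edges stay in the MSF, and all
level-$0$ edges are in $M$.

Consider a round of stage $i$, and let $f$ be marked or chosen by $P$. No edge
of level at most $i$ that is lighter than $f$ leaves $P$. For level $i$ this
follows from the order of the list, and for lower levels from (b).
By~\eqref{inv}, all edges of $C(f)$ have level at most $i$. Therefore
\[
\text{no edge of $C(f)$, except possibly $f$, leaves $P$.}
\]
If $f$ is chosen, it follows that no path of lighter edges joins its endpoints,
so $f\in\msf(H)$. If $f$ is marked, it follows that all vertices of $C(f)$ lie
in $P$. Then $C(f)$ has at most $2^{i-1}$ vertices, and its level-$i$ edges are
all marked, since they touch $P$ and are no heavier than $f$. So~\eqref{inv}
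holds for $f$ after the demotion. It also persists for unmarked edges, because
levels only fall. This proves (c). Part (b) persists because a marked edge has
both endpoints in one tree and $M_i$ only grows.

Suppose that when stage $i$ ends, a level-$i$ edge $f$ joins distinct trees $P$
and $Q$ of $M_i$. Let $g$ be the heaviest edge of $P\cup Q\cup\{f\}$. Then
$g\in A$, $\ell(g)\le i$, and $C(g)$ contains both trees. By~\eqref{inv}, one
of them is small, and by (a) it is active, a contradiction. Hence no edge of
level at most $i$ leaves a tree of $M_i$. As $M_i\subseteq M_{i+1}$, this gives
(b) for the next stage. For $i=L$ it says that $M$ spans $H$, so $M=\msf(H)$ by
(c).
\end{proof}

Every round makes one of two kinds of progress: it removes a constant fraction
of the active trees, or it doubles the budget.

\begin{lemma}\label{lem:rounds}
A batch of $k$ deletions has $r=O(\log n\log 2k)$ rounds over all stages. If it
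makes $p$ demotions, then the budgets of its rounds sum to at most $6p+r+2$.
\end{lemma}

\begin{proof}
Consider a round that starts with $a$ active trees and ends with $a'$. Let $s$
of the $a'$ trees be ones that took part in no merge. Each of these was already
active, chose no edge, and is still touched by a level-$i$ edge, so it demoted
exactly $b$ edges. Different trees demote different edges, so $s\le d/b$. Each
of the other $a'-s$ trees is a union of at least two small trees that were left
by chosen edges. All of those were active by Lemma~\ref{lem:correct}(a). Hence
$s+2(a'-s)\le a$. In particular $a'\le a$, and since $b\ge B/a$,
\[
a'\le\frac{a+s}{2}\le\frac a2\Bigl(1+\frac dB\Bigr).
\]

If $d<B/2$, then $a'<3a/4$. A stage starts with $a\le2k$, so the number $q$ of
such rounds over all stages is $O(\log n\log 2k)$. Each of them at worst halves
$B$. In each of the other $r-q$ rounds, $d\ge B/2$, so $B$ at least doubles.
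The budget starts at $1$, and it never exceeds $6n^2$ because $d\le n^2$.
Therefore $2^{(r-q)-q}\le6n^2$, which gives $r\le2q+O(\log n)$.

Finally, let $S$ be the sum of the budgets. Summing the update rule gives
$S\le1+(S+r)/2+3p$, so $S\le6p+r+2$.
\end{proof}

\begin{theorem}\label{thm:dec}
Given $L$ ETTs storing $T=\msf(T\cup A)$, the operation $\textsc{Load}(A)$
takes $O(|A|\log^2 n)$ expected amortized work and $O(\log^2 n)$ span w.h.p.
Each later call to \textsc{LocalDelete} on $k$ edges restores the MSF and
returns the at most $k$ edges that enter it. It takes $O(k\log^3 n)$ expected
amortized work and $O(\log^3 n\log 2k)$ span w.h.p.
\end{theorem}

\begin{proof}
Correctness is Lemma~\ref{lem:correct}. Deletions cannot increase the size of a
spanning forest, so at most $k$ edges enter $M$. Cutting the deleted edges and
linking the new ones in up to $L$ ETTs thus costs $O(k\log^2 n)$ expected work
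in total.

A round lists at most $ab\le B+2k$ edges. Besides the parallel calls to
Lemma~\ref{lem:fetch}, it performs a constant number of batch operations on
each data structure, with the links in different ETTs done in parallel. It
therefore has $O(\log^2 n)$ span w.h.p. Apart from the links already counted,
it takes $O((B+k)\log n)$ expected work. The test that ends a stage takes
$O(k\log n)$ expected work and $O(\log^2 n)$ span w.h.p.

By Lemma~\ref{lem:rounds}, the batch has $O(\log^3 n\log 2k)$ span w.h.p.\ and
$O(p\log n+k\log^3 n)$ expected work. Only edges of $A$ are demoted, each fewer
than $L$ times. So the terms $p\log n$ sum to $O(|A|\log^2 n)$ over all
batches, and we charge them to \textsc{Load}. That operation itself is a
constant number of batch operations of size $O(|A|)$.
\end{proof}

\section{Parallel fully dynamic MSF}\label{sec:full}

We now maintain $F=\msf(G)$ under both insertions and deletions.

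\subsection{Background}

\paragraph{Inserting into a forest.}
We store $F$ in a rake-compress tree, which supports batch links and
cuts~\cite{AABDW}. The batch-incremental MSF algorithm of~\cite{ABT} needs no
other state, so it can be interleaved with cuts.

\begin{fact}[Acar et al.~\cite{AABDW}; Anderson et al.~\cite{ABT}]\label{fact:rc}
A weighted forest $F$ on $n$ vertices can be stored in $O(n)$ space w.h.p.\ so
that each of the following takes $O(k\log n)$ expected work and $O(\log^2 n)$
span w.h.p.: deleting $k$ edges from $F$; and, given a set $U$ of $k$ further
edges, replacing $F$ by $\msf(F\cup U)$ and listing the changes.
\end{fact}

\subsection{Parallel batch-dynamic MSF}

Let $J=\lceil2\log n\rceil$. We keep \emph{local graphs} $H_0,\dots,H_J$, each
in the structure of Section~\ref{sec:dec}. They all have the full vertex set
and are initially empty. Write $N_j=H_j\setminus\msf(H_j)$. Between batches,
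\begin{equation}\tag{$**$}\label{part}
\text{every $H_j$ is a subgraph of $G$, and $F,N_0,\dots,N_J$ partition the
edges of $G$.}
\end{equation}

To rebuild a local graph, we need its ETTs to store the current $F$. So with
each of the $(J+1)L$ ETTs we keep the symmetric difference $\Delta$ between its
forest and $F$. Whenever an edge enters or leaves either forest, we toggle its
membership in $\Delta$.

The operation $\textsc{Rebuild}(j,A)$ treats the ETTs of $H_j$ in parallel. In
each, it unregisters all edges, cuts $\Delta\setminus F$, and then links
$\Delta\cap F$, which leaves $\Delta$ empty. It then calls $\textsc{Load}(A)$,
so that $H_j=F\cup A$. Algorithm~\ref{alg:full} gives the two update
procedures.

\begin{algorithm}[h]
\caption{Inserting and deleting a batch of edges.}\label{alg:full}
\begin{algorithmic}[1]
\Procedure{Insert}{$U$}
\State replace $F$ by $\msf(F\cup U)$, and let $X$ be the edges of the old $F\cup U$ left out
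\State find the least $j$ for which $A=X\cup N_0\cup\dots\cup N_j$ has at most $2^j$ edges
\State in parallel, call \Call{Rebuild}{$j,A$} and, for all $h<j$, \Call{Rebuild}{$h,\varnothing$}
\EndProcedure
\Procedure{Delete}{$D$}
\State $F\gets F\setminus D$
\For{$j=0,\dots,J$ \textbf{in parallel}}
  \State $R_j\gets H_j.$\Call{LocalDelete}{$D\cap H_j$}
\EndFor
\State \Call{Insert}{$R_0\cup\dots\cup R_J$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:full} maintains the MSF of a dynamic graph. A batch of $k$
insertions takes $O(k\log^3 n)$ expected amortized work and $O(\log^2 n)$ span
w.h.p. A batch of $k$ deletions takes $O(k\log^4 n)$ expected amortized work
and $O(\log^3 n\log 2k)$ span w.h.p. The space is $O(m+n\log^2 n)$ w.h.p.
\end{theorem}

\begin{proof}
\emph{Correctness}: Let $G$ be the graph after the update. Whenever
$\textsc{Insert}(U)$ is called, every $H_j$ is a subgraph of $G$, and
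$F,U,N_0,\dots,N_J$ partition $G$. For an insertion this is immediate
from~\eqref{part}. For a deletion it holds because the edges that leave $N_j$
are exactly the deleted ones and those of $R_j$.

An edge of $N_j$ is the heaviest on a cycle of $H_j\subseteq G$, so it is not
in $\msf(G)$. Thus $\msf(G)\subseteq F\cup U$, and the new $F$ is $\msf(G)$.
The index $j$ exists because $|G|\le2^J$. Since
$F\subseteq F\cup A\subseteq G$, we have $F=\msf(F\cup A)$, as \textsc{Load}
requires. After the rebuilds, $N_j=A$ and $N_h=\varnothing$ for $h<j$, which
restores~\eqref{part}.

\emph{Work}: Each toggle costs $O(\log n)$ and deposits $O(\log n)$ credits,
which pay for the link or cut that it may later cause in \textsc{Rebuild}. For
a change to a local forest, this multiplies the cost by a constant. A change to
$F$ is toggled in $O(\log^2 n)$ sets and so costs $O(\log^3 n)$. Clearing the
old contents of a local graph is charged to its previous \textsc{Load}.

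Consider $\textsc{Insert}(U)$. It makes at most $2|U|$ changes to $F$, and
$|X|\le|U|$. For a large constant $c$, we let each edge of $N_h$ hold
$c(J-h)\log^2 n$ credits, and we give each edge of $X$ a fresh
$c(J+1)\log^2 n$ credits. By Theorem~\ref{thm:dec}, loading $A$ costs
$O(2^j\log^2 n)$. If $j\ge1$, then the minimality of $j$ gives
\[
|X\cup N_0\cup\dots\cup N_{j-1}|>2^{j-1}.
\]
Each of these edges releases at least $c\log^2 n$ credits on moving to $N_j$,
and these pay for the load. A load with $j=0$, and the overhead of visiting the
ETTs, cost $O(\log^2 n)$. So $\textsc{Insert}(U)$ takes $O((|U|+1)\log^3 n)$
expected amortized work.

A batch of $k$ deletions costs $O(k\log^3 n)$ for the changes to $F$, and the
same for each of the $J+1$ local graphs. It then calls \textsc{Insert} on at
most $(J+1)k$ edges. The total is $O(k\log^4 n)$. Creating the empty structures
takes $O(n\log^2 n)$ work once, which the $m=\Omega(n)$ insertions absorb.

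\emph{Span}: \textsc{Insert} finds $j$ from the sizes of the sets in
$O(\log n)$ span. The rest of it is a constant number of steps, each applying
batch operations to separate structures in parallel. Its span is therefore
$O(\log^2 n)$ w.h.p. \textsc{Delete} can compute the sets $D\cap H_j$ one at a
time in $O(\log^3 n)$ span. The calls to \textsc{LocalDelete} then run in
parallel in $O(\log^3 n\log 2k)$ span w.h.p., by Theorem~\ref{thm:dec}.

\emph{Space}: The $O(\log^2 n)$ forests and difference sets each have size
$O(n)$. An edge of $H_j$ is registered in at most one ETT of $H_j$, and
$\sum_j|H_j|\le m+(J+1)n$ by~\eqref{part}. Up to a constant factor, this sum
also bounds the dictionaries, the sets $D\cap H_j$, and the blocks in
Lemma~\ref{lem:fetch}, since every retained block contains a key of its own.
The total is $O(m+n\log^2 n)$ w.h.p.
\end{proof}

Since $m=\Omega(n)$, each bound in Theorem~\ref{thm:main} is at least as strong
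as the corresponding bound of~\cite{TDS}. The forest $F$ is held in a
rake-compress tree, so the single-linkage queries described there apply without
change.

\subsection{Example}

Insert the edges $uv,vx,xy,uy,ux$ with weights $1,2,3,6,7$. Then
$F=\{uv,vx,xy\}$ and $N_1=\{uy,ux\}$. Next insert $vy$ with weight $4$, which
gives $N_0=\{vy\}$. Now delete $vx$. The local graphs return $R_0=\{vy\}$ and
$R_1=\{uy\}$. The final call to \textsc{Insert} puts $vy$ in $F$ and rebuilds
$H_0$ with $N_0=\{uy\}$. The graph $H_1$ is not rebuilt. Its MSF is
$\{uv,xy,uy\}$, which differs from $F$ but still certifies that $ux$ is a
non-tree edge.

\section{Conclusion}

We proved the batch-dynamic MSF theorem using Euler tour trees with sizes and
minima, one cluster invariant, and one search budget. The resulting work
matches that of the sequential HDT algorithm, which answers a question
of~\cite{TDS}. Their question of whether deletions can be done in $O(\log^3 n)$
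span for every batch size remains open here, because our algorithm may spend
$\Theta(\log 2k)$ rounds merging trees on each level.

\end{document}
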